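\documentclass{amsart}
\title[Exchange and horn-filling conditions]{Exchange and horn-filling conditions for equivariant Steiner and linear isometries operads}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 55P91. Secondary: 20C15}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Sub}{\mathbf{Sub}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\St}{St}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
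\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\newtheorem*{thmA}{Theorem \protect{\ref{thm:exchange}}}
\newtheorem*{thmB}{Theorem \protect{\ref{thm:fixed}} and Theorem \protect{\ref{thm:products}}}
\newtheorem*{thmC}{Theorem \protect{\ref{thm:hull}}}

\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}

\theoremstyle{definition}
\newtheorem{ex}[lem]{Example}
\newtheorem{defn}[lem]{Definition}
\newtheorem{constr}[lem]{Construction}
\newtheorem{conv}[lem]{Convention}

\begin{document}

\begin{abstract}
We study which $N_\infty$ operads come from universes. For a finite $p$-group, we prove that a transfer system comes from a Steiner operad exactly when it is disklike and each of its transfers with quotient $C_p\times C_p$ factors in two ways. For an arbitrary finite group, we describe the Steiner transfer systems in terms of subgroups alone, and we prove that Blumberg and Hill's horn-filling condition characterizes the fixed-point operads of linear isometries operads. For abelian groups, it also characterizes their finite products.

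We then characterize, for $p$-groups, the pairs of additive and multiplicative structures obtained by taking fixed points. The main step is that the largest system of norms compatible with a Steiner operad comes from a linear isometries operad, as conjectured by Aitken. We show that this conjecture fails for a group of order $12$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An $N_\infty$ operad prescribes the transfers or norms that accompany a homotopy commutative operation on a $G$-space or a $G$-spectrum. When $G$ is finite, its homotopy type is recorded by a transfer system, which lists the inclusions of subgroups $K\to H$ along which these maps exist. Two families of such operads come from geometry. A $G$-universe $U$ has a Steiner operad $\cK(U)$, which governs addition on spectra indexed over $U$, and a linear isometries operad $\cL(U)$, which governs multiplication. Blumberg and Hill \cite{BH} asked whether these account for all homotopy types. Rubin showed that they do not, and asked for algebraic conditions that single them out \cite[Problem 2.5]{Rub}.

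There is one standard necessary condition on each side. The transfer system of $\cK(U)$ is \emph{disklike}, meaning that each transfer is restricted from one with target $G$. The transfer system of $\cL(U)$ is \emph{saturated}, meaning that it satisfies the horn-filling condition
\begin{equation*}\tag{$\Lambda$}
\text{if $K\to H$ and $K\subset L\subset H$, then $L\to H$.}
\end{equation*}
Neither condition is sufficient. Rubin computed the Steiner systems of any group from its irreducible representations. He gave an intrinsic description for abelian groups, and did not expect a uniform one in general \cite[\S4]{Rub}. Building on \cite{Rub}, \cite{HMOO}, and \cite{Ban}, MacBrough \cite{Mac} proved that $(\Lambda)$ suffices for cyclic groups of order prime to $6$, and for abelian groups of rank two whose prime divisors are large. He also proved that it never suffices for abelian groups of higher rank. Aitken \cite{Ait} found infinite families of non-abelian groups for which it does not suffice. These intrinsic characterizations all concern abelian groups, and our aim is to go beyond them.

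For Steiner operads, we introduce the following \emph{exchange condition}, in which $p$ ranges over all primes.
\begin{equation*}\tag{E}
\begin{gathered}
\text{If $K\to H$, $K\trianglelefteq H$, and $H/K\cong C_p\times C_p$, then there are}\\
\text{at least two subgroups $L$ such that $K\subsetneq L\subsetneq H$ and $L\to H$.}
\end{gathered}
\end{equation*}

\begin{thmA}
Let $G$ be a finite $p$-group. A $G$-transfer system is realized by a Steiner operad if and only if it is disklike and satisfies \textup{(E)}.
\end{thmA}

Condition (E) is a shadow of Borel's formula for the dimensions of fixed subspaces. The theorem is thus a qualitative counterpart to Dotzel and Hamrick's realization theorem for dimension functions of $p$-groups \cite{DH}, with the difference that a transfer system supplies no dimensions to start from. The proof uses an induction over normal subgroups $C_p\times C_p$, of the kind introduced by Roquette \cite{Roq}.

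Among solvable groups, this characterization holds only for $p$-groups and cyclic groups (Proposition \ref{prop:sharpE}). There is nevertheless a uniform description for all finite groups, though it is not given by closure conditions. We build a free abelian group with an inner product from the subgroups of $G$, and we show that the Steiner systems are those cut out by its orthogonal summands (Theorem \ref{thm:summands}).

For linear isometries operads, we show that every obstruction other than $(\Lambda)$ disappears once we allow passage to fixed points. If $\cO$ is an $N_\infty$ $\widetilde G$-operad and $G=\widetilde G/N$, then $\cO^N$ is an $N_\infty$ $G$-operad, which acts on the $N$-fixed points of every $\cO$-space.

\begin{thmB}
Let $G$ be any finite group. An $N_\infty$ $G$-operad satisfies $(\Lambda)$ if and only if it is equivalent to $\cL(U)^N$ for some finite group $\widetilde G$ with $\widetilde G/N=G$ and some $\widetilde G$-universe $U$. If $G$ is abelian, this holds if and only if it is equivalent to a finite product of linear isometries $G$-operads.
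\end{thmB}

There is no restriction on the rank or on the primes. We stress that this theorem does not decide which saturated systems come from a single $G$-universe.

Finally, we treat the two operads together. An additive and a multiplicative transfer system must be \emph{compatible} in order to support a distributive law (cf. \cite{BH2}, \cite{Chan}). Each additive system has a largest compatible multiplicative system, called its \emph{hull}. Aitken \cite{Ait} conjectured that the hull of $\cK(U)$ is realized by $\cL(\overline U)$, for an enlargement $\overline U$ of $U$ with $\cK(\overline U)\simeq\cK(U)$. For a $p$-group, the largest such enlargement turns out to be the Galois closure $U_\Q$.

\begin{thmC}
Let $G$ be a finite $p$-group and let $U$ be a $G$-universe. The hull of the transfer system of $\cK(U)$ is the transfer system of $\cL(U_\Q)$.
\end{thmC}

Together, the three theorems characterize the pairs $(\cK(U)^N,\cL(U)^N)$ for every $p$-group, purely in terms of transfer systems. They do the same for the pairs $(\cK(U),\cL(U))$ with $U=U_\Q$, and this covers every universe when the exponent is at most $4$ (Corollary \ref{cor:pairs}). Aitken's conjecture is false in general. For nilpotent groups, a suitable enlargement always exists only if the group is cyclic or has prime power order (Proposition \ref{prop:sharphull}). In particular, the abelian case, which is stated as a theorem in \cite{Ait}, needs this extra hypothesis.

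We fix terminology and collect some preliminary facts in \S\ref{sec:problem}. Steiner operads are treated in \S\ref{sec:Steiner} and linear isometries operads in \S\ref{sec:lin}. Each of these sections begins with arbitrary finite groups and then specializes. Appendix \ref{sec:mixed} contains the examples showing that the hypotheses on $G$ are needed.

\begin{conv}
All groups are finite, and $K\subset H$ means that $K$ is a subgroup of $H$. Representations are real, orthogonal, and of at most countable dimension unless we say otherwise. The \emph{constituents} of a representation $V$ are the irreducible complex characters that occur in $V\otimes\CC$. We write $H_v$ for the stabilizer of $v$ in $H$, and $\mu$ and $\varphi$ for the M\"obius and Euler functions.
\end{conv}

\section{The characterization problem}\label{sec:problem}

In this section, we recall the transfer systems of Steiner and linear isometries operads, and we record how they behave under Galois conjugation and passage to fixed points.

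\subsection{Overview}

An $N_\infty$ $G$-operad is an operad $\cO$ in $G$-spaces such that $\Sigma_n$ acts freely on $\cO(n)$, the space $\cO(n)^\Gamma$ is empty or contractible for every $\Gamma\subset G\times\Sigma_n$, and $\cO(n)^G$ is nonempty. For $K\subset H\subset G$, write $K\to_{\cO}H$ if the graph of the permutation action of $H$ on $H/K$ has a fixed point in $\cO(|H:K|)$.

The relation $\to_\cO$ is a \emph{$G$-transfer system}. This is a partial order $\to$ on the set $\Sub(G)$ of subgroups, which refines inclusion, is invariant under conjugation, and is closed under restriction: if $K\to H$ and $L\subset H$, then $K\cap L\to L$. The assignment $\cO\mapsto{\to_\cO}$ is an equivalence from the homotopy category of $N_\infty$ $G$-operads to the poset of $G$-transfer systems (\cite{BH}, \cite{BP}, \cite{GW}, \cite{Rub0}; see \cite[\S3]{Rub} and \cite{BBR} for this formulation). It sends products to intersections. We say that $\cO$ \emph{realizes} $\to_\cO$.

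A \emph{$G$-universe} is a representation $U\cong(\R\oplus V)^\infty$ with $V$ finite dimensional. A representation embeds in $U$ if and only if each of its constituents is a constituent of $U$. Our starting point is the following computation.

\begin{thm}[\protect{\cite[Theorems 4.18 and 4.19]{BH}}]\label{thm:BH}
Let $U$ be a $G$-universe and let $K\subset H\subset G$.
\begin{enumerate}
\item $K\to_{\cK(U)}H$ if and only if $K=H_u$ for some $u\in U$.
\item $K\to_{\cL(U)}H$ if and only if $\ind_K^H\res^G_K U\cong\R[H/K]\otimes U$ embeds $H$-equivariantly in $U$.
\end{enumerate}
\end{thm}

\begin{defn}
A $G$-transfer system $\to$ is \emph{saturated} if it satisfies $(\Lambda)$. It is \emph{disklike} if for every $K\to H$ there is $F\to G$ with $K=F\cap H$ (cf. \cite{DHK}).
\end{defn}

The system $\to_{\cK(U)}$ is disklike because $H_u=G_u\cap H$. The system $\to_{\cL(U)}$ is saturated because $\R[H/L]$ embeds in $\R[H/K]$ when $K\subset L$.

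In any transfer system, $F\to G$ and $F'\to G$ imply $F\cap F'\to F'\to G$. Thus the set $\cF=\{F\mid F\to G\}$ contains $G$ and is closed under conjugation and intersection. Conversely, any set $\cF$ with these properties comes from a unique disklike system, namely $\{(F\cap H,H)\mid F\in\cF,\ H\subset G\}$.

\subsection{Galois conjugates and fixed points}

Steiner transfers can be read off from fixed subspaces.

\begin{lem}\label{lem:test}
Let $U$ be a $G$-universe and let $K\subset H\subset G$. Then $K\to_{\cK(U)}H$ if and only if $U^K\neq U^L$ whenever $K\subsetneq L\subset H$.
\end{lem}

\begin{proof}
If $K=H_u$, then $u\in U^K\setminus U^L$ for every such $L$. Conversely, choose $u_L\in U^K\setminus U^L$ for each $L$. The tuple $(u_L)_L$ has stabilizer $K$ in $H$, and it lies in a finite sum of copies of $U$, which embeds in $U$.
\end{proof}

\begin{defn}
For a universe $U$, let $U_\Q$ be the universe whose constituents are all Galois conjugates of the constituents of $U$. We call $U$ \emph{rational} if $U\cong U_\Q$.
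\end{defn}

Restrictions of rational universes are rational. Galois conjugate characters have fixed subspaces of the same dimension, so Lemma \ref{lem:test} shows that $\cK(U)$ and $\cK(U_\Q)$ have the same transfer system.

By an \emph{extension} of $G$, we mean a finite group $\widetilde G$ with a normal subgroup $N$ and an identification $\widetilde G/N=G$. We write $\widetilde H$ for the preimage of $H\subset G$.

\begin{lem}\label{lem:fixed}
If $\cO$ is an $N_\infty$ $\widetilde G$-operad, then $\cO^N$ is an $N_\infty$ $G$-operad, and $K\to_{\cO^N}H$ if and only if $\widetilde K\to_\cO\widetilde H$. For every $\widetilde G$-universe $U$:
\begin{enumerate}
\item $\cK(U)^N$ and $\cK(U^N)$ have the same transfer system, and
\item the transfer system of $\cL(U)^N$ is saturated and refines that of $\cL(U^N)$.
\end{enumerate}
\end{lem}

\begin{proof}
For $\Gamma\subset G\times\Sigma_n$ with preimage $\widetilde\Gamma\subset\widetilde G\times\Sigma_n$, we have $(\cO(n)^N)^\Gamma=\cO(n)^{\widetilde\Gamma}$. If $\Gamma$ is the graph for $H/K$, then $\widetilde\Gamma$ is the graph for $\widetilde H/\widetilde K$. This proves the first assertion. Part (1) holds because a vector fixed by $\widetilde K$ lies in $U^N$. In (2), saturation is inherited from $\cL(U)$, and an embedding $\R[H/K]\otimes U\hookrightarrow U$ restricts on $N$-fixed points to an embedding $\R[H/K]\otimes U^N\hookrightarrow U^N$.
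\end{proof}

\section{Steiner operads}\label{sec:Steiner}

In this section, we describe the Steiner systems of an arbitrary finite group in terms of its subgroups (Theorem \ref{thm:summands}). We then prove the exchange characterization for $p$-groups (Theorem \ref{thm:exchange}) and classify their Steiner operads (Corollary \ref{cor:cube}).

\subsection{General finite groups}

The exchange condition is always necessary.

\begin{prop}\label{prop:Enec}
For every $G$-universe $U$, the system $\to_{\cK(U)}$ satisfies \textup{(E)}.
\end{prop}

\begin{proof}
Suppose $K=H_u$ is normal in $H$ and $H/K\cong C_p\times C_p$. Decompose $U^K$ into irreducible $H/K$-representations, and let $u_i$ be the components of $u$. Each summand is trivial, or is a sign or rotation representation of a quotient of order $p$. Hence each $H_{u_i}$ has index $1$ or $p$ in $H$. Their intersection is $K$, so at least two different subgroups of index $p$ occur.
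\end{proof}

Our general description uses the following group.

\begin{constr}\label{constr:D}
For a function $d:\Sub(G)\to\Q$ and a cyclic subgroup $C$, put
\[
\hat d(C)=\sum_{B\subset C}\mu(|C:B|)\,|B|\,d(B).
\]
Let $D(G)$ be the group of conjugation-invariant functions $d$ such that
\begin{enumerate}[label=(\alph*)]
\item $|H|\,d(H)=\sum_{C\subset H\text{ cyclic}}\hat d(C)$ for every $H\subset G$, and
\item $\sum_{K\subset L\subset H}\mu(|L:K|)\,d(L)\in\varphi(|H:K|)\,\Z$ whenever $K\trianglelefteq H\subset G$ and $H/K$ is cyclic.
\end{enumerate}
The equations in (a) are the classical Artin relations. Give $D(G)$ the inner product
\[
\la d,d'\ra=\frac1{|G|}\sum_{C\subset G\text{ cyclic}}\frac{\hat d(C)\,\hat d'(C)}{\varphi(|C|)}.
\]
A subgroup $S\subset D(G)$ is an \emph{orthogonal summand} if $D(G)=S\oplus S^\perp$. For such an $S$, write $K\to_S H$ if $K\subset H$ and, whenever $K\subsetneq L\subset H$, some $d\in S$ has $d(K)\neq d(L)$.
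\end{constr}

\begin{lem}\label{lem:Brauer}
For a class function $\theta$ on $G$, let $d_\theta(H)=\frac1{|H|}\sum_{h\in H}\theta(h)$. Then $\theta\mapsto d_\theta$ is an isometry from the group of rational-valued virtual characters of $G$ onto $D(G)$.
\end{lem}

\begin{proof}
Let $R$ be the space of $\Q$-valued class functions $\theta$ for which $\theta(g)$ depends only on $\la g\ra$. It contains the rational-valued virtual characters. For $\theta\in R$ and $C=\la g\ra$, M\"obius inversion gives $\hat d_\theta(C)=\varphi(|C|)\theta(g)$. It follows that $\theta\mapsto d_\theta$ is an isometry from $R$ onto the space of conjugation-invariant functions satisfying (a).

It remains to show that $d_\theta$ satisfies (b) if and only if $\theta\in R$ is a virtual character. Suppose $H/K$ is cyclic, and put $m_\lambda=\la\res^G_H\theta,\lambda\ra$ for each linear character $\lambda$ of $H$. If $K\subset L\subset H$, then $d_\theta(L)=\sum_{\ker\lambda\supset L}m_\lambda$ by Frobenius reciprocity. The sum in (b) is therefore $\sum_{\ker\lambda=K}m_\lambda$. The $\varphi(|H:K|)$ characters with kernel $K$ are powers $\lambda^k$ of one of them, with $k$ prime to $|H|$. The bijection $h\mapsto h^k$ of $H$ preserves $\theta$, so $m_{\lambda^k}=m_\lambda$.

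Thus (b) says that $m_\lambda\in\Z$ for every linear character $\lambda$ of every subgroup. By Brauer's theorem \cite[\S10.5]{Ser}, every irreducible character is an integral combination of characters $\ind_H^G\lambda$. Hence (b) holds exactly when $\theta$ has integral inner product with every irreducible character.
\end{proof}

\begin{thm}\label{thm:summands}
Let $G$ be any finite group. The $G$-transfer systems realized by Steiner operads are exactly the relations $\to_S$, where $S$ is an orthogonal summand of $D(G)$.
\end{thm}

\begin{proof}
The sums of the Galois orbits of irreducible characters form an orthogonal basis of the rational-valued virtual characters. Let $d_1,\dots,d_r$ be the corresponding basis of $D(G)$. Every subset of this basis spans an orthogonal summand. Conversely, let $S$ be an orthogonal summand, and let $x=\sum a_id_i$ be the component of $d_j$ in $S$. Then
\[
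0=\la x,x-d_j\ra=(a_j^2-a_j)\la d_j,d_j\ra+\sum_{i\neq j}a_i^2\la d_i,d_i\ra .
\]
The $a_i$ are integers, so every term is nonnegative, and $x$ is $0$ or $d_j$. Thus each $d_j$ lies in $S$ or in $S^\perp$, and $S$ is spanned by a subset of the basis.

For a universe $U$, let $S(U)$ be spanned by those $d_i$ whose Galois orbit contains a constituent of $U$. If $K\subset L$, then $U^K\neq U^L$ if and only if $d(K)\neq d(L)$ for some $d\in S(U)$. So $\to_{\cK(U)}$ equals $\to_{S(U)}$ by Lemma \ref{lem:test}. Every orthogonal summand containing the constant function $1$ has the form $S(U)$, and adjoining this basis element to $S$ does not change $\to_S$.
\end{proof}

\begin{cor}
Suppose a poset isomorphism $\Sub(G)\cong\Sub(G')$ and its inverse preserve orders, conjugacy of subgroups, and the relation $K\trianglelefteq H$. Then it carries the Steiner systems of $G$ onto those of $G'$.
\end{cor}

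\begin{proof}
A quotient $H/K$ is cyclic if and only if it has at most one subgroup of each order. Construction \ref{constr:D} therefore depends only on the given data.
\end{proof}

\begin{ex}
Let $G=\Sigma_3$, and list the values of $d$ on $1,C_2,C_3,\Sigma_3$. Then $D(G)$ consists of the integer vectors $(a,b,c,e)$ with $a-2b-c+2e=0$. The vectors $(1,1,1,1)$, $(1,0,1,0)$, and $(2,1,0,0)$ form an orthonormal basis, and we recover the four systems of \cite[Example 4.9]{Rub}.
\end{ex}

\subsection{Finite $p$-groups}

For the rest of this section, $G$ is a $p$-group. A \emph{step} is a pair $(K,L)$ of subgroups with $K\subset L$ of index $p$. Note that $K$ is then normal in $L$. A \emph{square} is a pair $(K,H)$ with $K\trianglelefteq H$ and $H/K\cong C_p\times C_p$. For a representation $V$, put
\[
\Fix(V)=\{M\subset G\mid V^M\neq0\},\qquad
\St(V)=\{\text{steps }(K,L)\mid V^K\neq V^L\}.
\]
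We first construct representations with control over $\Fix(V)$. We use these to control $\St(V)$, which in turn determines the transfer system.

\begin{lem}\label{lem:family}
Let $Z\subset G$ be a central subgroup of order $p$, and let $\cA\subset\Sub(G)$. Suppose that
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\cA$ is closed under conjugation and passage to subgroups,
\item no member of $\cA$ contains $Z$, and
\item if $(M,H)$ is a square with $M\in\cA$ and $Z\subset H$, then some $M'\in\cA$ satisfies $M\subsetneq M'\subsetneq H$.
\end{enumerate}
Then for every $K\in\cA$ there is a finite dimensional $G$-representation $V$ with $K\in\Fix(V)\subset\cA$.
\end{lem}

\begin{proof}
We argue by induction on $|G|$.

Suppose first that $G$ has no normal subgroup isomorphic to $C_p\times C_p$. Then all of its abelian normal subgroups are cyclic. Hence $G$ is cyclic, generalized quaternion, or dihedral or semidihedral of order at least $16$ \cite[Theorem 5.4.10]{Gor}. We claim that $\cA$ consists of all subgroups that do not contain $Z$. We have $1\in\cA$ because $K\in\cA$. In the cyclic and quaternion cases, every nontrivial subgroup contains $Z$. In the other cases, $Z=\la z\ra$ lies in a cyclic subgroup $C$ of index $2$, and a nontrivial subgroup not containing $Z$ is generated by an involution $t\notin C$. Such a $t$ inverts an element $c\in C$ of order $4$, so $ctc^{-1}=zt$. Conditions (b) and (c), applied to the square $(1,\la t,z\ra)$, put $\la t\ra$ or $\la zt\ra$ in $\cA$. By (a), both are in $\cA$, which proves the claim. Now let $V$ be the kernel of $\R[G]\to\R[G/Z]$. Since $\dim V^M=|G:M|-|G:MZ|$, we have $\Fix(V)=\cA$.

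Suppose next that $G$ has a normal subgroup $A\cong C_p\times C_p$. We may assume $Z\subset A$. Indeed, $A$ contains a central subgroup $Z'$ of order $p$, and if $Z\not\subset A$ we replace $A$ by $ZZ'$. The centralizer $T$ of $A$ is normal in $G$. It has index $1$ or $p$, because $G/T$ is a $p$-subgroup of $GL_2(\mathbb F_p)$. Put $K_0=K\cap T$.

There is a subgroup $Y\subset A$ of order $p$ with $K_0Y\in\cA$. If $K_0\cap A\neq1$, take $Y=K_0\cap A$. Otherwise $(K_0,K_0A)$ is a square, and the subgroup given by (c) has the required form. By (b), $Y\neq Z$.

The group $T/Y$, its central subgroup $A/Y$, and the set
\[
\{M/Y\mid M\in\cA,\ Y\subset M\subset T\}
\]
satisfy (a)--(c). Apply the inductive hypothesis to $K_0Y/Y$, and let $W$ be the resulting representation, regarded as a $T$-representation. Then $W^{K_0}\neq0$. If $M\subset T$ and $W^M\neq0$, then $MY\in\cA$, and hence $M\in\cA$.

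Let $V=\ind_T^GW$. The double coset formula gives
\[
V^M\cong\bigoplus_{g\in T\backslash G/M}W^{g(M\cap T)g^{-1}}
\]
for every $M\subset G$. In particular, $V^K\neq0$. Now suppose $V^M\neq0$. The formula and (a) show that $M_0=M\cap T$ lies in $\cA$. We must prove $M\in\cA$, so assume $M\neq M_0$.

Since $Z\subset T$ and $Z\not\subset M_0$, we have $Z\not\subset M$. Thus $(M_0,MZ)$ is a square. Choose $m\in M\setminus T$ and $a\in A\setminus Z$. The group $G$ acts trivially on $A/Z$, but $m$ does not centralize $A=\la a\ra Z$. Therefore $ama^{-1}=mz$ for a generator $z$ of $Z$. Since $a$ centralizes $M_0$, we obtain
\[
a^iMa^{-i}=M_0\la mz^i\ra\qquad(0\leq i<p).
\]
These are all the subgroups strictly between $M_0$ and $MZ$, apart from $M_0Z$. One of them lies in $\cA$ by (b) and (c), and so $M\in\cA$ by (a).
\end{proof}

\begin{defn}
A set $\cE$ of steps is an \emph{exchange set} if
\begin{enumerate}[label=(\roman*)]
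\item it is closed under conjugation,
\item whenever $(K,L)\in\cE$, $M\subset L$, and $M\not\subset K$, we have $(K\cap M,M)\in\cE$, and
\item whenever $(K,L)\in\cE$ and $(K,H)$ is a square with $L\subset H$, there is a step $(K',H)\in\cE$ with $K\subset K'$ and $K'\neq L$.
\end{enumerate}
\end{defn}

\begin{prop}\label{prop:steps}
Let $\cE$ be an exchange set. For every $(K,L)\in\cE$ there is a finite dimensional $G$-representation $V$ with $(K,L)\in\St(V)\subset\cE$.
\end{prop}

\begin{proof}
We argue by induction on $|G|$. Choose a central subgroup $Z$ of order $p$.

We first reduce to the case $Z\subset L$. If $Z\not\subset L$, then $(K,LZ)$ is a square, and (iii) gives a step $(K',LZ)\in\cE$ with $K\subset K'$ and $K'L=LZ$. A vector fixed by $K'$ and not by $LZ$ is fixed by $K$ and not by $L$. So a representation that works for $(K',LZ)$ also works for $(K,L)$.

Suppose $Z\subset K$. The steps of $\cE$ whose smaller member contains $Z$ form an exchange set for $G/Z$. Let $V$ be the representation provided by induction, regarded as a $G$-representation. Then $(K,L)\in\St(V)$. If $(M,M')\in\St(V)$, then $V^{MZ}\neq V^{M'Z}$, so $(MZ,M'Z)$ is a step and lies in $\cE$. Restricting it to $M'$ by (ii) gives $(M,M')\in\cE$.

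The remaining case is $L=KZ$. Let
\[
\cA=\{M\subset G\mid Z\not\subset M\text{ and }(M,MZ)\in\cE\}.
\]
We check the hypotheses of Lemma \ref{lem:family}. Condition (b) holds by definition. Condition (a) follows from (i) and (ii), because $M\cap M_1Z=M_1$ when $M_1\subset M\in\cA$. For (c), apply (iii) to the step $(M,MZ)$ and the square $(M,H)$. We get $(M',H)\in\cE$ with $M\subset M'\neq MZ$. Then $Z\not\subset M'$ and $H=M'Z$, so $M'\in\cA$.

Choose $V$ with $K\in\Fix(V)\subset\cA$. Then $V^K\neq0$ and $V^Z=0$, so $(K,L)\in\St(V)$. Now let $(M,M')\in\St(V)$. Since $V^M\neq0$, we have $M\in\cA$. If $Z\subset M'$, then $M'=MZ$, and $(M,M')\in\cE$. Otherwise $(M,M'Z)$ is a square. The $M'Z/M$-representation $V^M$ has an irreducible summand on which $M'$ acts nontrivially. Its kernel $J\subset M'Z$ has index $p$, and $J\cap M'=M$. Since $V^J\neq0$, we have $J\in\cA$, so $(J,JZ)=(J,M'Z)$ lies in $\cE$. Restricting this step to $M'$ gives $(M,M')\in\cE$.
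\end{proof}

\begin{thm}\label{thm:exchange}
Let $G$ be a finite $p$-group. A $G$-transfer system is realized by a Steiner operad if and only if it is disklike and satisfies \textup{(E)}.
\end{thm}

\begin{proof}
Steiner systems are disklike, and they satisfy (E) by Proposition \ref{prop:Enec}. Conversely, suppose $\to$ has both properties, and let $\cE$ be the set of steps $(K,L)$ with $K\to L$.

We claim that $\cE$ is an exchange set. Conditions (i) and (ii) hold in any transfer system. In the situation of (iii), choose $F\to G$ with $F\cap L=K$. Then $F\cap H\to H$, and $F\cap H$ contains $K$ but not $L$. If $F\cap H\neq K$, take $K'=F\cap H$. If $F\cap H=K$, then (E) provides two intermediate subgroups that transfer to $H$, and one of them differs from $L$.

For each $e\in\cE$, choose $V_e$ with $e\in\St(V_e)\subset\cE$ by Proposition \ref{prop:steps}. Put $U=(\R\oplus\bigoplus_e V_e)^\infty$. Then $\St(U)=\cE$, so $\to$ and $\to_{\cK(U)}$ contain the same steps, by Lemma \ref{lem:test}.

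Finally, a disklike system is determined by its steps: we have $K\to H$ if and only if $K\subset H$ and $K\to L$ for every step $(K,L)$ with $L\subset H$. The forward implication is restriction. For the converse, choose $F_L\to G$ with $F_L\cap L=K$ for each such $L$, and let $F$ be the intersection of the $F_L$ in $G$. Then $F\to G$ and $K\subset F\cap H$. If this inclusion were proper, then the $p$-group $F\cap H$ would contain one of the subgroups $L$, which is impossible. Hence $K=F\cap H\to H$.
\end{proof}

\begin{ex}
Let $G=D_8=\la r,s\ra$, where $r$ is a rotation of order $4$ and $s$ is a reflection. In the system generated by $\la s\ra\to G$, the subgroups that transfer to $G$ are $1$, $\la s\ra$, $\la r^2s\ra$, and $G$. The orbit $G/\la s\ra$ has a cyclic Weyl group, so the abelian case \cite[Theorem 4.11]{Rub} might suggest that this is a Steiner system. It is not, because the transfer $1\to\la r^2,rs\ra$ has no proper factorization. Adjoining $\la rs\ra\to G$ repairs this, and gives the system of the action on the plane.
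\end{ex}

\begin{rem}
Both conditions in Theorem \ref{thm:exchange} pass to subgroups. For an arbitrary finite group, a disklike system satisfying (E) therefore restricts to a Steiner system on every Sylow subgroup.
\end{rem}

The universe in Theorem \ref{thm:exchange} is unique up to Galois closure. To see this, we use Bouc's form \cite{Bouc} of the Ritter--Segal theorem (see also \cite{Ford}): for every nontrivial simple $\Q G$-module $W$, there is a step $(K,L)$ such that $\Q[G/K]\cong W\oplus\Q[G/L]$.

\begin{lem}\label{lem:rigid}
Let $G$ be a $p$-group, let $U$ be a rational $G$-universe, and let $V$ be a $G$-representation. If $G_v\to_{\cK(U)}G$ for every $v\in V$, then $V$ embeds in $U$.
\end{lem}

\begin{proof}
Let $\chi$ be a nontrivial constituent of $V$. Let $W$ be the simple $\Q G$-module whose complexification contains $\chi$, and choose $(K,L)$ as above. The constituents of $W$ are the Galois conjugates of $\chi$. By Frobenius reciprocity, a representation has different $K$- and $L$-fixed subspaces exactly when one of these conjugates occurs in it. Thus there is $v\in V^K\setminus V^L$. Some $u\in U$ has the same stabilizer, so $U^K\neq U^L$. Hence a conjugate of $\chi$ occurs in $U$, and so does $\chi$, because $U$ is rational.
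\end{proof}

\begin{cor}\label{cor:cube}
Let $G$ be a $p$-group with $c$ conjugacy classes of cyclic subgroups. Then $U\mapsto{\to_{\cK(U)}}$ is an order isomorphism from the isomorphism classes of rational $G$-universes to the disklike systems satisfying \textup{(E)}. There are exactly $2^{c-1}$ homotopy types of Steiner $G$-operads. For any $U$, the largest universe with the same Steiner system is $U_\Q$.
\end{cor}

\begin{proof}
The map preserves order. It is onto by Theorem \ref{thm:exchange}, since we may replace $U$ by $U_\Q$. Lemma \ref{lem:rigid} shows that it reflects order, and also gives the last assertion. There are $c$ Galois orbits of irreducible characters \cite[\S13.1]{Ser}, and a rational universe is a choice of some of the $c-1$ nontrivial ones.
\end{proof}

\section{Linear isometries operads}\label{sec:lin}

In this section, we realize every saturated system by the fixed points of a linear isometries operad (Theorem \ref{thm:fixed}), and by a product of linear isometries operads when $G$ is abelian (Theorem \ref{thm:products}). We then return to $p$-groups and compare the multiplicative and additive structures (Theorem \ref{thm:hull}).

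\subsection{General finite groups}

Following MacBrough, call a subgroup $F$ \emph{cofibrant} for $\to$ if $K\to F$ implies $K=F$. Conjugates of cofibrant subgroups are cofibrant. The next observation is essentially contained in \cite[\S2.2]{Mac}.

\begin{lem}\label{lem:cofibrant}
Let $\to$ be saturated and let $K\subset H$. Then $K\to H$ if and only if every cofibrant subgroup of $H$ is contained in $K$.
\end{lem}

\begin{proof}
If $K\to H$ and $F\subset H$ is cofibrant, then $K\cap F\to F$ forces $F\subset K$. Conversely, let $F$ be minimal with $F\to H$. It is cofibrant by transitivity, so $F\subset K$, and $(\Lambda)$ gives $K\to H$.
\end{proof}

So we need to impose one constraint for each cofibrant subgroup $F$. The reduced regular representation $\overline\rho_F$, which is the complement of the trivial summand in $\R[F]$, does this. It omits an irreducible representation of $F$, but omits nothing on any proper subgroup. We use an extension to keep the different constraints apart.

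\begin{constr}\label{constr:graded}
Let $V$ be a $G$-universe, and let $X=\coprod_iG/F_i$ be a finite $G$-set with every $F_i\neq1$. Put
\[
E=\bigoplus_i\ind_{F_i}^G(\overline\rho_{F_i})^\infty=\bigoplus_{x\in X}E_x .
\]
Here $gE_x=E_{gx}$, and $E_x\cong(\overline\rho_{G_x})^\infty$ as a $G_x$-representation. Let $N=\{\pm1\}^X$ act trivially on $V$, and on $E_x$ by multiplication with its $x$th coordinate. Then $U=V\oplus E$ is a universe for $\widetilde G=N\rtimes G$, and $U^N=V$. The operad $\cL(U)^N$ consists of the isometries $U^{\oplus n}\to U$ that carry $V^{\oplus n}$ into $V$ and each $E_x^{\oplus n}$ into $E_x$.
\end{constr}

\begin{prop}\label{prop:graded}
In Construction \ref{constr:graded}, we have $K\to_{\cL(U)^N}H$ if and only if $K\to_{\cL(V)}H$ and every stabilizer $G_x$ contained in $H$ is contained in $K$.
\end{prop}

\begin{proof}
Put $P=\R[H/K]$. By Lemma \ref{lem:fixed} and Theorem \ref{thm:BH}, the transfer exists if and only if there is an $(N\rtimes H)$-embedding $P\otimes U\hookrightarrow U$. The group $N$ acts trivially on $P$, and by distinct characters on $V$ and the $E_x$. Such an embedding therefore restricts to an $H$-embedding $P\otimes V\hookrightarrow V$ and to $H_x$-embeddings
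\begin{equation}\label{eq:fiber}
P\otimes E_x\hookrightarrow E_x\qquad(x\in X).
\end{equation}
Conversely, suppose all of these embeddings exist. Choose \eqref{eq:fiber} for one $x$ in each $H$-orbit and translate it by $H$. Together with the embedding for $V$, this gives an $(N\rtimes H)$-embedding of $P\otimes U$.

If $G_x\not\subset H$, then $H_x$ is a proper subgroup of $G_x$. The restriction of $\R[G_x]$ to $H_x$ contains two copies of $\R[H_x]$, so that of $\overline\rho_{G_x}$ contains one. Hence every $H_x$-representation embeds in $E_x$, and \eqref{eq:fiber} exists.

If $G_x\subset H$, then $H_x=G_x$. The representation $E_x$ has no trivial summand, and contains every other irreducible $G_x$-representation infinitely often. So \eqref{eq:fiber} exists if and only if $(P\otimes E_x)^{G_x}=0$. Real representations are self-dual, so this says that $P$ and $E_x$ share no irreducible summand. Equivalently, $G_x$ acts trivially on $H/K$.

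The set of stabilizers contained in $H$ is closed under conjugation by $H$. They all act trivially on $H/K$ if and only if they all lie in $K$.
\end{proof}

\begin{thm}\label{thm:fixed}
Let $G$ be any finite group and let $\to$ be a $G$-transfer system.
\begin{enumerate}
\item The system $\to$ is realized by $\cL(U)^N$, for some extension $\widetilde G$ and some $\widetilde G$-universe $U$, if and only if it is saturated.
\item Given a $G$-universe $V$, there is such a realization with $U^N\cong V$ if and only if $\to$ is saturated and refines $\to_{\cL(V)}$.
\end{enumerate}
In both cases, the extension can be chosen split, with $N$ an elementary abelian $2$-group.
\end{thm}

\begin{proof}
The conditions are necessary by Lemma \ref{lem:fixed}. For sufficiency in (2), apply Construction \ref{constr:graded} with $F_i$ running over the nontrivial cofibrant subgroups. By Proposition \ref{prop:graded} and Lemma \ref{lem:cofibrant}, the transfer system of $\cL(U)^N$ is the intersection of $\to_{\cL(V)}$ and $\to$, which is $\to$. Taking $V=\R[G]^\infty$ gives (1).
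\end{proof}

\begin{ex}\label{ex:S3}
Consider the saturated $\Sigma_3$-transfer system whose only nontrivial transfer is $1\to C_3$. Every nontrivial $\Sigma_3$-universe gives a linear isometries operad with $1\to C_2$ \cite[Example 5.10]{Rub}. Hence no product of linear isometries $\Sigma_3$-operads realizes this system. Proposition \ref{prop:graded} realizes it with $V=\R[\Sigma_3]^\infty$ and $X=\{1,2,3\}$. The group $\widetilde G$ is then the symmetry group of a cube.
\end{ex}

\subsection{Finite abelian groups}

For abelian groups, the obstruction in Example \ref{ex:S3} does not occur, and we do not have to leave $G$.

\begin{thm}\label{thm:products}
Let $G$ be a finite abelian group. A $G$-transfer system is realized by a finite product of linear isometries $G$-operads if and only if it is saturated.
\end{thm}

\begin{proof}
Intersections of saturated systems are saturated. For the converse, we construct a universe $U_F$ for each $F\subset G$ such that, for $K\subset H$,
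\begin{equation}\label{eq:UF}
K\to_{\cL(U_F)}H\quad\text{if and only if}\quad F\not\subset H\text{ or }F\subset K.
\end{equation}
By Lemma \ref{lem:cofibrant}, the product of the $\cL(U_F)$ over all cofibrant $F$ then realizes the given system. For $F=1$, take $U_F=\R[G]^\infty$.

Suppose $F\neq1$, and write $\widehat F$ for its character group. Choose $\chi\in\widehat F$ of prime order, and put $T=\{\chi,\chi^{-1}\}$. This set contains no coset of a nontrivial subgroup, since either it has one element or the ratio of its two elements has odd order. Let $\Omega=\{\psi\in\widehat G\mid\psi|_F\notin T\}$. It contains the trivial character and is closed under inversion, so it is the set of constituents of a universe $U_F$. By Theorem \ref{thm:BH}, $K\to_{\cL(U_F)}H$ if and only if the set of restrictions $\Omega|_H$ is invariant under multiplication by $\widehat{H/K}$.

Suppose $F\not\subset H$, and let $\psi\in\widehat H$. The characters of $F$ that agree with $\psi$ on $F\cap H$ form a coset of a nontrivial subgroup, so one of them lies outside $T$. Together with $\psi$, it defines a character of $FH$, which extends to an element of $\Omega$. Thus $\Omega|_H=\widehat H$, and every $K$ transfers to $H$.

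Suppose $F\subset H$. Then $\Omega|_H$ is the complement of the preimage of $T$ in $\widehat H$. It is invariant under $\widehat{H/K}$ if and only if $T$ is invariant under the image of $\widehat{H/K}$ in $\widehat F$. This holds exactly when that image is trivial, that is, when $F\subset K$. This proves \eqref{eq:UF}.
\end{proof}

In particular, consider any law of the form ``these transfers imply that transfer'' which holds for all linear isometries operads of an abelian group. Such laws pass to products, so each of them is a consequence of $(\Lambda)$.

\subsection{Finite $p$-groups}

We use Chan's formulation of compatibility \cite[Definition 4.6]{Chan}. A transfer system $\to_m$ is \emph{compatible} with $\to_a$ if, for all subgroups $J,K\subset H$,
\[
K\to_mH\ \text{ and }\ K\cap J\to_aK\quad\text{imply}\quad J\to_aH.
\]
Taking $J=K$ shows that $\to_m$ then refines $\to_a$. Refinements of compatible systems are compatible. There is a largest system compatible with $\to_a$ \cite{BH2}, which we call its \emph{hull}. Formulas for it are given in \cite{DHK}.

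The next fact is due to Blumberg and Hill \cite{BH2}. We include the short proof.

\begin{lem}\label{lem:compatible}
For every finite group $G$ and every $G$-universe $U$, the system $\to_{\cL(U)}$ is compatible with $\to_{\cK(U)}$.
\end{lem}

\begin{proof}
Suppose $K\to_{\cL(U)}H$ and $K\cap J=K_u$. We may assume $u\neq0$, since $U^G\neq0$. The vector $w=\sum_{j\in J/(K\cap J)}j\otimes u$ of $\ind_K^H\res^G_KU$ is fixed by $J$. If $h\in H$ fixes $w$, then $h\otimes u=j\otimes u$ for some $j\in J$, so $h\in jK_u\subset J$. Thus $H_w=J$, and the induced representation embeds in $U$.
\end{proof}

\begin{thm}\label{thm:hull}
Let $G$ be a finite $p$-group and let $U$ be a $G$-universe. The hull of $\to_{\cK(U)}$ is $\to_{\cL(U_\Q)}$.
\end{thm}

\begin{proof}
We may assume that $U$ is rational. Let $\to_m$ be compatible with $\to_{\cK(U)}$. By Lemma \ref{lem:compatible}, it is enough to show that $K\to_mH$ implies $K\to_{\cL(U)}H$. We argue by induction on $|H|$, and we may assume $K\neq H$.

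Put $V=\R[H/K]\otimes U$. As a $K$-representation,
\[
V\cong\bigoplus_{h\in K\backslash H/K}\R[K/(K\cap hKh^{-1})]\otimes U .
\]
Conjugation and restriction give $K\cap hKh^{-1}\to_mK$. By induction, every summand embeds $K$-equivariantly in $U$, and hence so does $V$.

Now let $v\in V$ and put $J=H_v$. Then $K\cap J=K_v$ is the stabilizer in $K$ of a vector of $U$, so $K\cap J\to_{\cK(U)}K$. Compatibility gives $J\to_{\cK(U)}H$. This holds for every $v$. Lemma \ref{lem:rigid}, applied to the rational $H$-universe $\res^G_HU$, shows that $V$ embeds $H$-equivariantly in $U$.
\end{proof}

We can now characterize the additive and multiplicative structures simultaneously.

\begin{cor}\label{cor:pairs}
Let $G$ be a finite $p$-group, and let $\to_a$ and $\to_m$ be $G$-transfer systems.
\begin{enumerate}
\item They are realized by $\cK(U)$ and $\cL(U)$ for a single rational $G$-universe $U$ if and only if $\to_a$ is disklike and satisfies \textup{(E)}, and $\to_m$ is its hull. If $G$ has exponent at most $4$, the word ``rational'' may be omitted.
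\item They are realized by $\cK(U)^N$ and $\cL(U)^N$ for a single universe $U$ of an extension of $G$ if and only if $\to_a$ is disklike and satisfies \textup{(E)}, and $\to_m$ is saturated and compatible with $\to_a$.
\end{enumerate}
\end{cor}

\begin{proof}
Part (1) follows from Corollary \ref{cor:cube} and Theorem \ref{thm:hull}. If the exponent is at most $4$, then the only Galois conjugates of a character $\chi$ are $\chi$ and $\overline\chi$, so every universe is rational.

In (2), the conditions are necessary by Lemma \ref{lem:fixed}, Proposition \ref{prop:Enec}, and Lemma \ref{lem:compatible}. Conversely, choose a rational $G$-universe $V$ such that $\cK(V)$ realizes $\to_a$. By Theorem \ref{thm:hull}, $\to_m$ refines $\to_{\cL(V)}$. Theorem \ref{thm:fixed} gives a universe $U$ with $U^N\cong V$ such that $\cL(U)^N$ realizes $\to_m$. By Lemma \ref{lem:fixed}, $\cK(U)^N$ realizes $\to_a$.
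\end{proof}

\appendix

\section{Groups of mixed order}\label{sec:mixed}

This appendix determines the solvable groups for which the exchange characterization holds (Proposition \ref{prop:sharpE}), and the nilpotent groups for which hulls of Steiner systems are realized as Aitken predicted (Proposition \ref{prop:sharphull}). We use the following observation twice. A nilpotent group that is neither cyclic nor of prime power order has a non-cyclic Sylow subgroup, and hence has a quotient $C_p\times C_p\times C_q$ for distinct primes $p$ and $q$.

\begin{prop}\label{prop:sharpE}
Let $G$ be a finite solvable group. Every disklike $G$-transfer system satisfying \textup{(E)} is realized by a Steiner operad if and only if $G$ is cyclic or has prime power order.
\end{prop}

\begin{proof}
Sufficiency is \cite[Corollary 4.12]{Rub} and Theorem \ref{thm:exchange}. For necessity, we specify disklike systems by their sets $\cF=\{F\mid F\to G\}$.

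It is enough to find a counterexample for a quotient $G/N$. Indeed, take the preimages in $G$ of the members of $\cF$. In the resulting system, an inclusion $K\subset H$ is a transfer if and only if $H\cap N\subset K$ and $KN/N\to HN/N$, so (E) is inherited. A universe realizing this system has trivial $N$-action, and so it realizes the original system.

If $G$ is nilpotent, we may therefore assume $G=C_p\times C_p\times C_q$. Let $\cF$ consist of $1$ and all subgroups containing $C_q$. Every inclusion of index $p$ is a transfer, so (E) holds. Suppose $\cK(U)$ realizes this system. The kernel of an irreducible summand of $U$ lies in $\cF$ and has cyclic quotient, so it contains $C_q$. Then $C_q$ acts trivially on $U$, which contradicts $1\in\cF$.

If $G$ is not nilpotent, it has a maximal subgroup $M$ that is not normal. After dividing by the core of $M$, we have $G=A\rtimes M$ for an elementary abelian minimal normal subgroup $A$. Let $\cF$ consist of all subgroups except the conjugates of $M$. It is closed under intersection because $M$ is maximal. The only inclusions that are not transfers are the conjugates of $M\subset G$. In particular, every normal inclusion is a transfer, and (E) holds.

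Suppose $\cK(U)$ realizes this system. Choose a nontrivial character $\lambda$ of $A$, with stabilizer $T$ in $M$. Then $K=(\ker\lambda)T$ is normal of prime index in $L=AT$, so $U^K\neq U^L$. Hence $U\otimes\CC$ contains a nonzero $T$-fixed vector $u$ on which $A$ acts by a nontrivial power of $\lambda$. That power also has stabilizer $T$. The vectors $mu$, for $m\in M/T$, therefore lie in distinct nontrivial eigenspaces of $A$. Their sum is fixed by $M$ and not by $G$. So $U^M\neq U^G$, and $M\to G$ by Lemma \ref{lem:test}, a contradiction.
\end{proof}

\begin{prop}\label{prop:sharphull}
Consider the following property of a finite group $G$: for every $G$-universe $U$ there is a $G$-universe $U'$ such that $\cK(U')\simeq\cK(U)$ and $\cL(U')$ realizes the hull of $\to_{\cK(U)}$. This property fails if $G$ has a quotient $C_p\times C_p\times C_q$ with $p\neq q$ prime. For nilpotent $G$, it holds if and only if $G$ is cyclic or has prime power order.
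\end{prop}

\begin{proof}
Suppose $G/N=C_p\times C_p\times C_q$. Let $A$, $B$, and $H$ be the preimages of
\[
1\times C_p\times C_q,\qquad C_p\times1\times1,\qquad\text{and}\qquad C_p\times1\times C_q .
\]
Let $\alpha$ and $\beta$ be faithful rotation representations of the cyclic groups $G/A$ and $G/B$, and put $U=(\R\oplus\alpha\oplus\beta)^\infty$. Its stabilizers are $G$, $A$, $B$, and $N$. Their intersections with $H$ are all four subgroups between $N$ and $H$.

Let $\to_m$ consist of the identities and the relations $M\cap N\to_mM$ for $M\subset H$. This is a transfer system, and we claim it is compatible with $\to_{\cK(U)}$. Suppose $J\subset M\subset H$ and $J\cap N\to_{\cK(U)}M\cap N$. Since $N$ acts trivially on $U$, we have $M\cap N\subset J$, and so $J=JN\cap M$. Restricting $JN\to_{\cK(U)}H$ to $M$ gives $J\to_{\cK(U)}M$. This proves the claim, so the hull contains $N\to H$.

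Now suppose $\cK(U')\simeq\cK(U)$. Then $U'$ has the same four stabilizers, so $N$ acts trivially on it. Each constituent of $U'$ is a linear character whose kernel is a stabilizer with cyclic quotient. That kernel is $G$, $A$, or $B$. Hence no constituent restricts to a faithful character of $H/N\cong C_{pq}$. It follows that $\R[H/N]$ does not embed in $U'$, and $N\not\to_{\cL(U')}H$. The smallest instance of this example is $G=C_2\times C_2\times C_3$.

For $p$-groups, the property is Theorem \ref{thm:hull}. It remains to treat cyclic $G$ (cf. \cite{Ait}). Let the constituents of $U'$ be all characters whose kernel $F$ satisfies $F\to_{\cK(U)}G$. Every subgroup of $G$ is the kernel of a character, so $U'$ and $U$ have the same stabilizers. Let $H\subset G$, and let $V$ be an $H$-representation with $H_v\to_{\cK(U)}H$ for every $v\in V$. Each constituent of $V$ has kernel $F\cap H$ for some $F\to_{\cK(U)}G$. A faithful character of the subgroup $H/(F\cap H)$ of the cyclic group $G/F$ extends to a faithful character of $G/F$. So $V$ embeds in $\res^G_HU'$. This is the conclusion of Lemma \ref{lem:rigid}, and the proof of Theorem \ref{thm:hull} now applies to $U'$ without change.
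\end{proof}

\end{document}
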